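\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathrm N}
\newcommand{\oo}{\mathfrak o}
\newcommand{\dd}{\mathfrak d}
\newcommand{\pp}{\mathfrak p}
\newcommand{\la}{\lessapprox}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\re}{Re}

\title{On the minimal order of Dedekind zeta functions at real points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study how small the Dedekind zeta function of a number field can be at a fixed real point $\sigma$. For every $\sigma\in(\frac12,1)$ we deduce from the extended Riemann hypothesis that the minimum of $|\zeta_K(\sigma)|$ over the fields of discriminant at most $X$ is $\exp(-(\log X)^{2-2\sigma+o(1)})$. Thus Littlewood's bound is optimal for Dedekind zeta functions, and the true exponent is twice the one suggested by random Euler products. For $\sigma>1$ we show unconditionally that the random exponent is beaten as well, by constructing number fields $K$ with no prime ideal of norm at most $(\log\Delta_K)^{1+\varepsilon}$.
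\end{abstract}

\maketitle

\section{Introduction}

Write $\mathcal N$ for the set of number fields up to isomorphism, and $\Delta_K$ for the absolute value of the discriminant of $K$. The \emph{Dedekind height} at $s\in\mathbb C$ is the function
\[
h_s\colon\mathcal N\to\R_{>0},\qquad [K]\mapsto|\zeta_K^*(s)|,
\]
where $\zeta_K^*(s)$ is the leading Laurent coefficient of $\zeta_K$ at $s$. Caro, Pazuki and Pengo \cite{CPP} showed that $h_\sigma$ fails the Bogomolov property at every real $\sigma\ge\frac12$. Its values accumulate at their infimum, which is $0$ for $\sigma\le1$ and $1$ for $\sigma>1$. This leaves the analogue of Lehmer's problem: how fast can the infimum be approached? In other words, we ask for the size of
\[
m_\sigma(X):=\min\{h_\sigma([K]):\Delta_K\le X\}.
\]

\subsection{Historical remarks}
Special values of $L$-functions were proposed as heights by Pazuki and Pengo \cite{PP}, and G\'en\'ereux and Lal\'in \cite{GL} studied the Northcott property of Dedekind zeta functions at non-integral points.

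Let $\frac12<\sigma<1$. Under the extended Riemann hypothesis for Dedekind zeta functions (ERH), a classical argument of Littlewood gives
\begin{equation}\label{eq:littlewood}
-\log m_\sigma(X)\ll(\log X)^{2-2\sigma}.
\end{equation}
In the other direction, the resonance method gives the exponent $\frac{1-\sigma}{2\sigma}$ in \cite[Theorem 1.4]{CPP}. The work of Lamzouri \cite{Lam} on quadratic fields leads to the exponent $1-\sigma$, and the recent refinements in \cite{SV} have the same exponent. This is what one gets by prescribing the splitting of the primes up to about $\log X$. It is also the exponent predicted by random Euler products, and Montgomery \cite{Mon} conjectured that it is the correct one for $\zeta(\sigma+it)$. The same barrier appears for $\sigma>1$, where the construction of \cite[\S5.1]{CPP}, once optimized, gives $m_\sigma(X)-1\le(\log X)^{1-\sigma+o(1)}$.

Two earlier works concern the phenomenon that we exploit. Fiori \cite{Fio} used Hilbert class fields of imaginary quadratic fields to show that the least totally split prime can be as large as $(\log\Delta_K)^{2+o(1)}$. Fouvry and Iwaniec \cite{FI} averaged over the discriminant in order to count primes in such fields beyond the range given by ERH. These fields do not have small zeta values, because every inert prime $p$ gives many prime ideals of norm $p^2$.

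\subsection{Main results}
We show that the correct exponent is Littlewood's.

\begin{theorem}[Main Theorem]\label{main}
Assume ERH. For every fixed $\sigma\in(\frac12,1)$ we have, as $X\to+\infty$,
\[
m_\sigma(X)=\exp\bigl(-(\log X)^{2-2\sigma+o(1)}\bigr).
\]
\end{theorem}

\begin{remark}
Proofs of ERH for all number fields have recently been announced; see \cite[Theorem 1.1]{Liu} and the references there. Granting them, Theorem \ref{main} is unconditional. As these works are very recent, we keep ERH as an explicit hypothesis. It covers the Hecke characters of finite order, and we assume nothing about characters of infinite order.
\end{remark}

Our fields are abelian extensions, of degree about $n$, of CM fields $F(\sqrt{-d})$. Here $F$ is a fixed totally real field of large degree. The proof has four ingredients:
\begin{itemize}
\item a congruence modulo an integer $\ell$, which links the conjugates of an element in a cycle. It suppresses the small inert primes and keeps the conductors close to $n^2$, so that the prime ideals of norm about $n^2$ are visibly biased;
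\item a congruence modulo a much smaller integer $m$, which lets us choose the sign of the bias;
\item an average over $d$. At norm $n^2$ the error term that ERH gives for one field is as large as the bias, and we overcome this with an unconditional variance estimate;
\item an auxiliary extension of small degree, which removes a sparse set of unwanted Euler factors.
\end{itemize}

To the right of the critical strip we obtain a power saving with no hypothesis.

\begin{theorem}\label{right}
For every $\sigma>1$ there are $\varepsilon>0$ and infinitely many number fields $K$ which have no prime ideal of norm at most $(\log\Delta_K)^{1+\varepsilon}$, and which satisfy
\[
0<\zeta_K(\sigma)-1\le(\log\Delta_K)^{(1-\sigma)(1+\varepsilon)}.
\]
\end{theorem}

The proof uses Golod--Shafarevich towers with many primes of small norm \cite{HMR} to turn a gain of a factor $2$ at each prime into a power saving. This device is borrowed from the recent work on unit distances by OpenAI and by Sawin; see \cite{Saw}.

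\begin{remark}
Our fields have unbounded degree, so the theorems do not contradict Montgomery's conjecture or its analogues in fixed degree. We do not determine the optimal exponent for $\sigma>1$, and we prove nothing new at $\sigma=\frac12$ or $\sigma=1$.
\end{remark}

Theorem \ref{main} is proved in Section \ref{sec:strip}, and Theorem \ref{right} in Section \ref{sec:right}.

\section{Notation}

\subsection{Number fields}
We write $\N$ for the absolute norm of an ideal, and for the absolute value of the norm of an element. The von Mangoldt function of $K$ is $\Lambda_K$. If $S$ is a finite set of rational primes, $\zeta_K^S$ denotes $\zeta_K$ with the Euler factors above $S$ removed. Recall that $[K:\Q]\ll\log(2\Delta_K)$.

The letter $F$ denotes a totally real field of degree $g$, viewed inside $\R^g$. Its ring of integers is $\oo$, its different is $\dd$, and its group of totally positive units is $\mathcal E$. A sum over $(v)$ runs over non-zero elements modulo $\oo^\times$. We put $\psi(x)=\exp(2\pi i\Tr x)$.

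\subsection{Asymptotics}
In Section \ref{sec:strip}, constants may depend on $\sigma$ and $F$, and there is a large parameter $D$. We write $A\la B$ if $A\ll_\varepsilon D^\varepsilon B$ for every $\varepsilon>0$, and we call $O(D^{-100})$ \emph{negligible}. A vector has \emph{size} $A$ if its coordinates are $\la A^{1/g}$. It is \emph{balanced} if its coordinates have comparable absolute values. Every orbit of $\mathcal E^2$ on $F^\times$ contains a balanced element.

We use two standard facts freely. First, a box of volume $V$, with sides parallel to the axes, contains $O(1+V/\N\mathfrak a)$ points of a coset of a fractional ideal $\mathfrak a$. If it is centred at $0$, it contains $O(V/\N\mathfrak a)$ non-zero points of $\mathfrak a$. Second, a non-zero element of $\dd^{-1}$ of size $D^{O(1)}$ has $\la1$ divisors of size $D^{O(1)}$.

\subsection{Special functions}
The Mellin transform of $f$ is $\tilde f(z)=\int_0^\infty f(y)y^{z-1}dy$. Fix a smooth function $w\colon[0,\infty)\to[0,1]$ which is $1$ on $[0,1]$ and $0$ on $[2,\infty)$. Given $\frac12<\sigma\le\sigma_1<1$, put $w_s(y)=w(y)+yw'(y)/(1-s)$ for $s<\sigma_1$, and $w_s=w$ for $s\ge\sigma_1$. Then $\tilde w_s(1-s)=0$ for $s<\sigma_1$. For large $T$ and $x\ge2$, set
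\[
W(x)=\int_\sigma^\infty x^{-s}w_s(x/T)\,ds,\qquad W_1(x)=\int_\sigma^{\sigma_1}x^{-s}w_s(x/T)\,ds.
\]
Both functions vanish for $x\ge2T$ and are $O(x^{-\sigma}/\log x)$. Their difference is $O(x^{-\sigma_1}/\log x)$, and $W(x)=x^{-\sigma}/\log x$ for $x\le T$.

\subsection{Partial zeta functions}
Let $c\ge1$ be an integer and let $f$ be an $\oo^\times$-invariant function on $\oo/c$. For $\eta\in\dd^{-1}$ put $\hat f(\eta)=c^{-g}\sum_{v\bmod c}f(v)\psi(-\eta v/c)$, and let
\[
Z(z,f)=\sum_{(v),\,v\in\oo}f(v)\N v^{-z},\qquad \hat Z(z,f)=\sum_{(\eta),\,\eta\in\dd^{-1}}\hat f(\eta)\N\eta^{-z}.
\]
These are Hecke's partial zeta functions. They are holomorphic apart from a possible simple pole at $z=1$, and they grow polynomially in vertical strips. The residue of $\hat Z$ is $O(c^{-g}|f(0)|)$. With $\Gamma_\R(z)=\pi^{-z/2}\Gamma(z/2)$, the functional equation is
\begin{equation}\label{eq:FE}
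Z(1-z,f)=\Delta_F^{-1/2}c^{gz}\Bigl(\frac{\Gamma_\R(z)}{\Gamma_\R(1-z)}\Bigr)^g\hat Z(z,f).
\end{equation}

\section{The right half of the critical strip}\label{sec:strip}

Throughout this section we fix $\sigma\in(\frac12,1)$ and assume ERH. In particular $h_\sigma([K])=|\zeta_K(\sigma)|$.

\subsection{Truncated Euler products}

\begin{lemma}\label{explicit}
There is a number $c_T\ll T^{1-\sigma_1}$ such that, for every number field $K$ and every $S$ with $|S|\le T^{1/2}$,
\[
\log|\zeta_K^S(\sigma)|=\sum_{\mathfrak a\text{ prime to }S}\Lambda_K(\mathfrak a)W(\N\mathfrak a)+c_T+O\bigl(T^{1/2-\sigma}\log(2\Delta_K)\bigr).
\]
\end{lemma}

\begin{proof}
On the line $\frac12+1/\log T+it$, ERH gives $\zeta_K'/\zeta_K\ll\log T\log(2\Delta_K)\log(|t|+2)$. Mellin inversion and a shift to this line show that, for $\sigma\le s\le2$,
\[
\sum_{\mathfrak a}\frac{\Lambda_K(\mathfrak a)}{\N\mathfrak a^{s}}w_s\Bigl(\frac{\N\mathfrak a}T\Bigr)=-\frac{\zeta_K'}{\zeta_K}(s)+\tilde w_s(1-s)T^{1-s}+O\bigl(T^{1/2-s}\log T\log(2\Delta_K)\bigr).
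\]
For $s>2$ the left side is $-\zeta_K'/\zeta_K(s)+O([K:\Q]T^{1-s})$. Integrate over $s\ge\sigma$, taking principal values at $s=1$. This proves the case $S=\emptyset$, with $c_T=-\mathrm{p.v.}\int_{\sigma_1}^2\tilde w(1-s)T^{1-s}ds$. Removing the primes above $S$ changes both sides by the same amount, up to $O(|S|[K:\Q]T^{-\sigma})$.
\end{proof}

The next lemma allows us to discard a few Euler factors.

\begin{lemma}\label{kill}
Let $S$ contain the primes ramified in $K$. Let $B\ge2$ be an upper bound for $|S|$, for $\log\log(3\Delta_K)$, and for $\log p$ when $p\in S$. Then there is a number field $K'$ with
\[
\log\Delta_{K'}\ll B^3\log(2\Delta_K),\qquad|\zeta_{K'}(\sigma)|\ll|\zeta_K^S(\sigma)|.
\]
\end{lemma}

\begin{proof}
Take a prime $r\in[3B,6B]$, and put $y=\exp(CB^2)$ with $C$ a large constant. Let $\mathcal Q$ be the set of primes $p_1\in(y,2y]$ such that $p_1\equiv1\pmod r$ and no element of $S$ is an $r$-th power modulo $p_1$.

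For a prime $p\notin S$ with $p\le y$, adjoin to $\Q(\mu_r)$ the $r$-th roots of $p$ and of the elements of $S$. The resulting field has degree $(r-1)r^{|S|+1}\le y^{1/100}$ and logarithmic root discriminant $O(\log y)$. Under ERH, the error term in Chebotarev's theorem for such a field is $O(y^{1/2+1/50})$ \cite{LO}. Hence $|\mathcal Q|\gg y/(r\log y)$, and $p$ is an $r$-th power modulo a proportion $1/r+O(y^{-1/3})$ of the primes in $\mathcal Q$.

For $p_1\in\mathcal Q$, let $K'$ be the compositum of $K$ with the subfield of degree $r$ of $\Q(\mu_{p_1})$. It satisfies the discriminant bound. Apply Lemma \ref{explicit} with $T=y^{1/10}$, to $\zeta_{K'}$ and to $\zeta_K^S$. Both error terms are $O(1)$.

In passing from $K$ to $K'$, the contribution of the ideals of norm $p^j$ is multiplied by $r$ if $p^j$ is an $r$-th power modulo $p_1$, and by $0$ otherwise. If $r\nmid j$, the mean of this factor over $\mathcal Q$ is $0$ for $p\in S$ and $1+O(ry^{-1/3})$ for $p\notin S$. The terms with $r\mid j$ contribute $O([K:\Q]2^{-r\sigma})=O(1)$. So the mean of $\log|\zeta_{K'}(\sigma)|$ is $\log|\zeta_K^S(\sigma)|+O(1)$.
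\end{proof}

\subsection{A family of class fields}
Put $\sigma_1=\frac{1+\sigma}2$ and $\sigma_0=\frac{1+2\sigma}4$. Fix a prime $p_0$ with $g:=\frac{p_0-1}2\ge\frac{10}{1-\sigma}$. Let $F$ be the maximal real subfield of $\Q(\mu_{p_0})$, and let $\tau$ generate its Galois group.

We need moduli whose multiplicative groups have small exponent, and we find them by a pigeonhole argument in the spirit of \cite{APR}. Let $L_0\to+\infty$. By the prime number theorem in progressions, for each $j\le\log^2L_0$ there are $\gg L_0/\log L_0$ multiples $L\in[L_0,2L_0]$ of $p_0$ for which $1+jL$ is prime. So we can fix one such $L$ for which $\gg\log L$ of these numbers are prime. All these primes split completely in $F$.

Put $J=\lfloor(\log\log L_0)^{1/4}\rfloor$. Let $\ell$ be a product of $J^3$ of these primes, and let $m$ be a product of $2J$ others. The exponent of $(\oo/\ell m)^\times$ is then $L^{1+o(1)}$. Define
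\begin{gather*}
q=\ell m^2,\qquad Q=\ell^g,\qquad M=m^g,\qquad D=Q^{2/\sigma},\\
n=Q\sqrt D,\qquad Y=L^{J^2},\qquad T=n^2Y.
\end{gather*}
Thus $\log D=L^{o(1)}$, $L=m^{o(1)}$, $m=Y^{o(1)}$ and $Y=D^{o(1)}$, while $\ell$ is a fixed power of $D$. Moreover
\begin{equation}\label{eq:sizes}
\sqrt D/Q\ge Q^{1-\sigma}\ge\ell^{10},\qquad Q^{-2\sigma}=n^{1-2\sigma}Q/\sqrt D.
\end{equation}

Let $A=(\oo/\ell)^\times$ and $A_0=(\Z/\ell)^\times$. For $\delta\in A$, let $\Gamma_\delta\subseteq A$ be generated by $\delta$ and the image of $\oo^\times$, and put
\[
B_\delta=\{(\gamma a,\gamma\,\tau a):\gamma\in\Gamma_\delta,\ a\in A\}\subseteq A\times A.
\]
Let $U$ be the image of $\oo^\times$ in $(\oo/m)^\times$. Both $\Gamma_\delta$ and $U$ have order $L^{O(1)}$.

A \emph{datum} is a triple $\mathbf d=(d,\delta,t)$, where $d\in\oo$ is totally positive with $D\le\N d\le2D$, and where $\delta\in A$ and $t\in(\oo/m)^\times$ satisfy
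\begin{equation}\label{eq:datum}
d\equiv-\delta^2\pmod\ell,\qquad d\equiv-mt^2\pmod{m^2}.
\end{equation}
Put $k=F(\sqrt{-d})$ and $\mathcal O=\oo[\sqrt{-d}]$, and let $\mathfrak M$ be the ideal of $k$ with $\mathfrak M^2=(m)$. For $e\in\{1,m\}$, we call $\xi=u+v\sqrt{-d}\in\mathcal O$ \emph{admissible of type} $e$ if
\begin{equation}\label{eq:A1}
(u+v\delta,\,u-v\delta)\bmod\ell\ \in B_\delta
\end{equation}
and if, modulo $m$,
\begin{equation}\label{eq:A2}
u\in U\quad(\text{for }e=1),\qquad u=0\text{ and }vt\in U\quad(\text{for }e=m).
\end{equation}
We write $\nu=u^2+dv^2$. We put $\mathfrak a_\xi=(\xi)$ if $e=1$, and $\mathfrak a_\xi=\xi\mathfrak M^{-1}$ if $e=m$. Thus $\N\mathfrak a_\xi=\N(\nu/e)$.

Let $\mathcal U^0\subseteq\widehat{\mathcal O}^\times$ be the subgroup defined by \eqref{eq:A1} and by $u\in U$. Let $\mathcal U$ be the group generated by $\mathcal U^0$ and the id\`ele $\varpi$ which is $\sqrt{-d}/t$ above $m$ and $1$ elsewhere. Then $\varpi^2\in m\,\mathcal U^0$. Let $K=K_{\mathbf d}$ be the abelian extension of $k$ with norm group $k^\times k_\infty^\times\mathcal U$, and put $h=[K:k]$.

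An integral ideal prime to $2d\ell$ has trivial Artin symbol in $K/k$ if and only if it equals $\mathfrak a_\xi$ for some admissible $\xi$. Indeed, the symbol is trivial exactly when the ideal is generated away from $2d\ell$ by some $\xi\in k^\times$ which lies in $\mathcal U$ locally at $2d\ell$. After multiplying $\xi$ by a power of $m$, it lies above $m$ in $\mathcal U^0$ or in $\varpi\,\mathcal U^0$, and these are the two cases of \eqref{eq:A2}. The element $\xi$ is unique up to $\oo^\times$, because elements of $\mathcal O\setminus\oo$ have norm at least $\N d>M$.

The Brauer--Siegel theorem and the class number formula for orders give $|\Pic\mathcal O|=D^{1/2+o(1)}$. The group $\mathcal U^0$ has index $Q^{1+o(1)}$ in $\widehat{\mathcal O}^\times$ and contains $\mathcal O^\times=\oo^\times$. The conductor of $K/k$ divides $2d\ell$. Therefore
\begin{equation}\label{eq:degree}
h=n^{1+o(1)},\qquad\log\Delta_K\ll h\log D.
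\end{equation}

The following is the main technical result of the paper.

\begin{theorem}\label{tech}
For large $L_0$, there are a datum $\mathbf d$ and a set $S$ of $\la\ell$ primes, all at most $D^{O(1)}$ and including those ramified in $K=K_{\mathbf d}$, such that
\[
\log|\zeta_K^S(\sigma)|\le-n^{2-2\sigma+o(1)}.
\]
\end{theorem}

We first deduce the Main Theorem from it.

\begin{proof}[Proof of Theorem \ref{main}]
For the lower bound on $m_\sigma(X)$, use Lemma \ref{explicit} with $\sigma_1=\sigma$ and $T=\log^2X$. Then $W\ge0$, and we obtain \eqref{eq:littlewood}.

For the upper bound, apply Lemma \ref{kill} to the field of Theorem \ref{tech}, with $B\la\ell$. Since $n\ge\ell^{2g}$, we get a field $K'$ with
\[
\log\Delta_{K'}\le n^{1+2/g},\qquad\log|\zeta_{K'}(\sigma)|\le-n^{2-2\sigma+o(1)}.
\]
We have $\log n\sim g(1+1/\sigma)J^3\log L_0$. So for every large $X$ we can choose $L_0$ with $(\log X)^{1-o(1)}\le n^{1+2/g}\le\log X$. It follows that
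\[
-\log m_\sigma(X)\ge(\log X)^{(2-2\sigma)/(1+2/g)-o(1)},
\]
and $g$ can be taken as large as we like.
\end{proof}

The rest of the section is devoted to Theorem \ref{tech}.

\subsection{Local densities}
Let $\alpha_\delta(v)$ be the number of $u$ modulo $\ell$ satisfying \eqref{eq:A1}, and put $\alpha=\sum_{\delta\in A}\alpha_\delta$. These functions on $\oo/\ell$ are invariant under $\oo^\times$ and under $A_0$.

\begin{lemma}\label{local}
The following hold.
\begin{enumerate}
\item $\alpha_\delta(v)\le\ell L^{O(1)}$, and $\sum_{(v),\,\N v\le V}\alpha_\delta(v)\le\ell L^{O(1)}V^{1-1/g}$ for $1\le V\le Q$.
\item $\hat\alpha(1)\ge Q/4$.
\item $\sum_{(\eta),\,\N\eta\le y}|\hat\alpha(\eta)|\le QL^{O(1)}(y^{1/g}+y\ell/Q)$ for $y\ge1$.
\item There are at most $\ell^2Q^2L^{O(1)}$ pairs of solutions $(u,v,\delta)$, $(u',v,\delta')$ of \eqref{eq:A1} modulo $\ell$ with $u^2-v^2\delta^2\equiv u'^2-v^2\delta'^2$.
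\end{enumerate}
\end{lemma}

\begin{proof}
For $p\mid\ell$, the automorphism $\tau$ acts on $\oo/p=\mathbb F_p^g$ as a cyclic shift.

(1) For fixed $\gamma$, the equation $a-\tau a=2v\delta/\gamma$ has at most $\ell$ solutions. It has none unless $\Tr(v\delta/\gamma)\equiv0$, and this condition defines a sublattice of index $\ell$. That sublattice has $O(H^{g-1}+H^g/\ell)$ points in the cube $[-H,H]^g$, the two terms corresponding to whether or not these points lie in a hyperplane. Take $H\asymp V^{1/g}\le\ell$.

(2) Each element of $B_\delta$ arises from $r_\delta=|\Gamma_\delta\cap A_0|$ pairs $(\gamma,a)$. Since $\delta\in\Gamma_\delta$, we find
\begin{equation}\label{eq:alphahat}
\hat\alpha(\eta)=\sum_{\delta\in A}\frac1{r_\delta}\sum_{\gamma\in\Gamma_\delta}c(\eta\gamma),
\end{equation}
where
\[
c(x)=\frac1Q\sum_{a\in A}\psi\Bigl(\frac{x(a-\tau a)}\ell\Bigr)=\prod_{\pp\mid\ell}\Bigl(1_{x\equiv\tau^{-1}x\ (\pp)}-\frac1{\N\pp}\Bigr).
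\]
We compare the expansions of $c$ and of $1_{A_0}$ in characters of $A$. At a prime $p$, these functions are $\prod_i(1_{x_i=x_{i+1}}-1/p)$ and $\prod_i1_{x_i=x_{i+1}}$, with indices modulo $g$. Expand each factor in characters $\chi_i(x_i/x_{i+1})$. Subtracting $1/p$ multiplies the coefficient of $\chi_i=1$ by $1/p$, and leaves the other coefficients unchanged.

A character of $(\mathbb F_p^\times)^g$ which occurs comes from $p-1$ tuples $(\chi_i)$, and at most $g$ of these have a trivial entry. So every coefficient of $c$ is at least $\prod_{p\mid\ell}(1-\frac g{p-1})\ge\frac12$ times the corresponding coefficient of $1_{A_0}$, which is non-negative. Summing over the subgroup $\Gamma_\delta$ gives $\sum_\gamma c(\gamma)\ge r_\delta/2$. Hence $\hat\alpha(1)\ge|A|/2\ge Q/4$.

(3) For $\gamma\in A$ and an ideal $\mathfrak c\mid\ell$, let $\Lambda_{\mathfrak c}$ be the lattice of $\eta\in\dd^{-1}$ with $\eta\gamma\equiv\tau^{-1}(\eta\gamma)$ modulo $\ell/\mathfrak c$. Then $|c(\eta\gamma)|\le\sum_{\mathfrak c}\N\mathfrak c^{-1}1_{\Lambda_{\mathfrak c}}(\eta)$ and $|\Lambda_{\mathfrak c}/\ell\dd^{-1}|\le\ell\,\N\mathfrak c$.

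The number of points of a lattice in $[-H,H]^g$ is $\asymp\prod_i(1+H/\lambda_i)$, where the $\lambda_i$ are its successive minima. So it grows at least linearly, up to a constant, once $H\ge\lambda_1$. Comparing with $H=\ell$, we see that $\Lambda_{\mathfrak c}$ has $O((H/\ell+H^g/Q)\,\ell\,\N\mathfrak c)$ non-zero points in the cube. There are $L^{o(1)}$ ideals $\mathfrak c$, so (3) follows from \eqref{eq:alphahat} with $H\asymp y^{1/g}$.

(4) Write $\gamma=\epsilon\delta^j$, where $\epsilon$ is a unit and $0\le j\le L^2$. By Cauchy--Schwarz, at a cost of $L^{O(1)}$, we may assume that both solutions have the same fixed $(\epsilon,j)$.

Write $(x,y)=(u+v\delta,u-v\delta)=\gamma(a,\tau a)$, and likewise for the second solution. Put $\delta'=z\delta$, $a'=ba$ and $f=z^jb$. The two conditions are $x'y'=xy$ and $x'-y'=z(x-y)$. They become
\[
z^{2j}\,b\,\tau b=1,\qquad x(f-z)=y(f^{-1}-z).
\]
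Given $z$, the first equation leaves at most $\ell$ values of $b$. The second determines $x/y=a/\tau a$ at every prime where $z^2\ne1$. So there are at most $\ell\,\N\gcd(z^2-1,\ell)$ values of $a$, and at most $Q$ values of $\delta$. Finally $\sum_z\N\gcd(z^2-1,\ell)\le QL^{o(1)}$.
\end{proof}

Next we define the weight which selects the sign. For $\varsigma\in\oo/m$ with $\varsigma^2=1$, let $\sgn\varsigma$ be $-1$ raised to the number of primes $\pp\mid m$ at which $\varsigma\equiv-1$. Let $\bar\ell$ be the inverse of $\ell$ modulo $m$, and put
\[
\phi(v)=\frac1{2^{2gJ}|U|}\sum_{\epsilon\in U}\sum_{\varsigma^2=1}\sgn(\varsigma)\,\psi(\bar\ell\varsigma\epsilon v/m).
\]
If $\varsigma\in U$ is the image of a unit, then $\sgn\varsigma$ is the $2J$-th power of the norm of that unit, so $\sgn\varsigma=1$. In particular $\sgn(-1)=1$, and $\phi$ is real. Also $|\phi|\le1$, and $\phi$ vanishes on the non-units of $\oo/m$.

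Let $1_\times$ be the indicator function of $(\oo/m)^\times$. We put
\[
\kappa^*=1_\times-\phi,\qquad\kappa(t)=\kappa^*(t^{-1}).
\]
These functions are $U$-invariant and take values in $[0,2]$.

\begin{lemma}\label{sign}
View $\alpha$ as a function modulo $\ell$, and $\alpha\kappa^*$ as a function modulo $\ell m$. For $1-\sigma\le\re z\le2-2\sigma_0$, both $\hat Z(z,\alpha)$ and $\hat Z(z,\alpha\kappa^*)$ are $O(QL^{O(1)}(1+|z|)^g)$. For real $z$ in this range,
\[
\hat Z(z,\alpha\kappa^*)\le-QL^{-O(1)}.
\]
\end{lemma}

\begin{proof}
Let $f$ be one of $\alpha$, $\alpha1_\times$ and $\alpha\phi$, and let $c$ be its modulus. By the Chinese remainder theorem and the $A_0$-invariance of $\alpha$,
\[
|\widehat{\alpha1_\times}(\eta)|\le|\hat\alpha(\eta)|\frac{\N\gcd(\eta\dd,m)}M,\qquad
\widehat{\alpha\phi}(\eta)=\frac{\hat\alpha(\eta)}{2^{2gJ}|U|}\sum_{\varsigma\epsilon\equiv\eta}\sgn\varsigma.
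\]
In particular $|\hat f|\le|\hat\alpha|$.

By \eqref{eq:FE}, we have $\hat Z(-\frac12+it,f)\ll c^{g/2}(1+|t|)^g\|f\|_\infty$. Mellin inversion and a shift to this line give
\[
\hat Z(z,f)=\sum_{(\eta)}\frac{\hat f(\eta)}{\N\eta^{z}}\,w\Bigl(\frac{\N\eta}{c^g}\Bigr)+O\bigl(\|f\|_\infty c^{-g\re z}(1+|z|)^g\bigr).
\]
By Lemma \ref{local}(1) and \eqref{eq:sizes}, the error is $O(Q\ell^{-1}(1+|z|)^g)$. By Lemma \ref{local}(3) and partial summation, the terms with $\N\eta\ge y\gg1$ contribute at most
\begin{equation}\label{eq:tail}
QL^{O(1)}y^{-(1-\sigma)/2}+Q/\ell.
\end{equation}
This proves the upper bounds.

Now take $y=m^{1/3}$. As $L=m^{o(1)}$, the quantity \eqref{eq:tail} is $O(Qm^{-(1-\sigma)/7})$. So is the contribution of the terms with $\N\eta<y$ to $\hat Z(z,\alpha1_\times)$.

Suppose that $\widehat{\alpha\phi}(\eta)\ne0$. Then the integer $(\Delta_F\N\eta)^2$ is congruent to $\Delta_F^2$ modulo $m$. If $\N\eta<y$, this forces $\N\eta=1$. The integral ideal $\eta\dd$ then has norm $\Delta_F$, which is a power of the totally ramified prime $p_0$, so $\eta$ is a unit. Thus the only term with $\N\eta<y$ in $\hat Z(z,\alpha\phi)$ is $\widehat{\alpha\phi}(1)$. All the signs in this term are $+1$, so it is at least $QL^{-O(1)}$ by Lemma \ref{local}(2).
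\end{proof}

\subsection{A variance estimate}
Fix a smooth function $\Phi\ge0$, supported in $[1,2]$ and not identically zero. Let $\mathcal V$ be a set of balanced representatives modulo $\mathcal E$ for the $v\in\oo$ with $Q/Y<\N v\le QY$. Let $\mathcal R=[n^{2/g}/Y,\,n^{2/g}Y]^g$. For $v\ne0$ put
\[
G_v(u,\nu)=\Phi\Bigl(\frac{\N(\nu-u^2)}{D\,\N v^2}\Bigr)
\]
if $\nu-u^2$ is totally positive, and $G_v(u,\nu)=0$ otherwise. Suppose that $v\in\mathcal V$ and that $\nu$ lies within a constant factor of $\mathcal R$. Then $G_v$ is supported on $u$ of size $n$. It is smooth on the scales $n^{1/g}$ in $u$ and $n^{2/g}$ in $\nu$, with a loss of $Y^{O(1)}$ for each derivative.

The substitution $u_i=\sqrt{\nu_i}\,z_i$ shows that $\int G_v(u,\nu)\,du=I_v(\N\nu)$, where
\begin{equation}\label{eq:Iv}
I_v(y)=\sqrt y\int_{(-1,1)^g}\Phi\Bigl(\frac{y\prod_i(1-z_i^2)}{D\,\N v^2}\Bigr)dz.
\end{equation}
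Because this depends only on the norm of $\nu$, no characters of infinite order will be needed.

\begin{lemma}\label{variance}
Let $\nu_0\in\oo$ be prime to $\ell$. For each $v\in\mathcal V$, let $|c_v|\le1$, and let $u_v,d_v\in\oo$ satisfy $u_v^2+d_vv^2\equiv\nu_0\pmod q$. For $\nu\equiv\nu_0\pmod q$, let $\mathcal A_v(\nu)$ be the set of $u\in\oo$ with
\[
u\equiv u_v\pmod q,\qquad u^2+d_vv^2\equiv\nu\pmod{qv^2}.
\]
Write $\operatorname{dens}$ for the density of a periodic subset of $\oo$, and put
\[
E_v(\nu)=\sum_{u\in\mathcal A_v(\nu)}G_v(u,\nu)-\operatorname{dens}(\mathcal A_v(\nu))\,\Delta_F^{-1/2}I_v(\N\nu).
\]
Then
\[
\sum_{\substack{\nu\in\mathcal R\\ \nu\equiv\nu_0\ (q)}}\Bigl|\sum_{v\in\mathcal V}c_vE_v(\nu)\Bigr|^2\la D^{3/2}.
\]
\end{lemma}

\begin{proof}
We may take $\nu_0$ and $u_v$ of size $Q$. Write $\nu=\nu_0+qa$ and $u=u_v+qb$, so that $a$ has size $DQ$ and $b$ has size $\sqrt D$. The second congruence becomes $a\equiv P_v(b)\pmod{v^2}$, where $P_v(b)=qb^2+2u_vb+\text{const}$. For $\theta\in v^{-2}\dd^{-1}/\dd^{-1}$ and $b_0\in\oo/v^2$, put
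\begin{align*}
H_v(\theta,b_0)&=\sum_b\psi(\theta P_v(b+b_0))\,G_v(u_v+qb,\nu),\\
R_v(\theta)&=H_v(\theta,0)-\N v^{-2}\sum_{b_0}H_v(\theta,b_0).
\end{align*}
These are smooth functions of $\nu$. Up to a negligible error,
\[
E_v(\nu)=\N v^{-2}\sum_\theta\psi(-\theta a)R_v(\theta).
\]
Insert a smooth majorant of $\mathcal R$, open the square, and apply Poisson summation in $a$. The term indexed by $(v,\theta)$ and $(v',\theta')$ is negligible unless $\theta-\theta'$ has a representative of size $1/(DQ)$. We call such pairs \emph{close}. There are $\la DQ$ values of $a$, and $2|RR'|\le|R|^2+|R'|^2$. It therefore suffices to prove that, for each $\nu$,
\begin{equation}\label{eq:close}
\sum_{(v,\theta),(v',\theta')\text{ close}}|R_v(\theta)|^2\la Q^3\sqrt D.
\end{equation}

\emph{The case $\theta=\theta'$.} Let $\mathfrak r$ be the annihilator of $\theta$ in $F/\dd^{-1}$. It divides both $v^2$ and $v'^2$, so there are $\la Q/\sqrt{\N\mathfrak r}$ choices of $v'$. The function $\psi(\theta P_v(b))$ has period $\mathfrak r$, and its mean has been subtracted in $R_v(\theta)$. By Poisson summation, $R_v(\theta)$ is negligible unless $\sqrt D\la\N\mathfrak r$.

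By orthogonality, the sum of $|H_v(\theta,b_0)|^2$ over $\theta\in\mathfrak r^{-1}\dd^{-1}/\dd^{-1}$ is $\ll\N\mathfrak r$ times the number of $b,b'$ of size $\sqrt D$ with
\[
(b-b')\bigl(q(b+b'+2b_0)+2u_v\bigr)\in\mathfrak r.
\]
For each solution we can write $\mathfrak r=\mathfrak r_1\mathfrak r_2$, where $\mathfrak r_1$ divides the first factor and $\mathfrak r_2$ divides the second. The ideal $\mathfrak r_2$ is prime to $\ell$, since a common prime factor would divide $u_v$ and $v$, hence $\nu_0$. So the number of solutions is
\[
\la\sum_{\mathfrak r_1\mathfrak r_2=\mathfrak r}\Bigl(1+\frac{\sqrt D}{\N\mathfrak r_1}\Bigr)\Bigl(1+\frac{\sqrt D}{\N\mathfrak r_2}\Bigr)\la\sqrt D.
\]
This case contributes $\la\sum_v\sum_{\mathfrak r\mid v^2}Q\sqrt{\N\mathfrak r}\sqrt D\la Q^3\sqrt D$ to \eqref{eq:close}.

\emph{The case $\theta\ne\theta'$.} We apply Weyl differencing and then Poisson summation. Uniformly in $b_0$ and up to a negligible error, $|H_v(\theta,b_0)|^2$ is $\la\sqrt D$ times the number of $j\in\oo$ of size $\sqrt D$ such that
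\[
2qj\theta\equiv r/v^2\pmod{\dd^{-1}}\quad\text{for some }r\in\dd^{-1}\text{ of size }Q^2/\sqrt D.
\]
So we must show that there are $\la Q^3$ tuples $(v,\theta,v',\theta',j)$.

Put $\mathfrak e=\gcd(v,v')$. Closeness means that $\theta-\theta'\equiv c/(vv')^2$, where $0\ne c\in\mathfrak e^2\dd^{-1}$ has size $Q^3/D$. Given $v,v',c$, the pair $(\theta,\theta')$ is determined up to a common translation by an element of $\mathfrak e^{-2}\dd^{-1}/\dd^{-1}$. There are $\la Q^3/(D\,\N\mathfrak e^2)$ values of $c$. Hence there are $\la Q^5/D\le Q^3$ tuples with $j=0$.

Now let $j\ne0$, and define $r'$ by
\begin{equation}\label{eq:rr}
rv'^2-r'v^2=2qjc.
\end{equation}
Then $r'/v'^2\equiv2qj\theta'$, so $r'\in\dd^{-1}$. It has size $Q^2/\sqrt D$, and $(r,r')\ne(0,0)$. Let $\mathfrak h$ be the integral ideal $\gcd(r\dd,r'\dd)$.

Given $v,v',r,r'$, equation \eqref{eq:rr} leaves $\la1$ choices of $(j,c)$. The pair $(\theta,\theta')$ is then determined up to a translation killed by $\gcd(\mathfrak e^2,2qj)$. This ideal divides $\mathfrak h$, so there are at most $\N\mathfrak h$ choices of $(\theta,\theta')$.

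Next fix $r,r',\mathfrak e$, and put $\mathfrak l=\ell/\gcd(\ell,\mathfrak h)$. By \eqref{eq:rr} we have $rv'^2-r'v^2\in\ell\mathfrak e^2\dd^{-1}$. So for each $\pp\mid\mathfrak l$, the vector $(v,v')$ lies on one of at most two lines of $(\mathfrak e/\pp\mathfrak e)^2$. Each of the $\la1$ choices of lines gives a factorization $\mathfrak l=\mathfrak l_1\mathfrak l_2$ such that $v\in\mathfrak e\mathfrak l_1$, and such that $v$ determines $v'$ modulo $\mathfrak e\mathfrak l_2$. As $v\ne0$, the number of pairs $(v,v')$ is
\[
\la\frac Q{\N\mathfrak e\,\N\mathfrak l_1}\Bigl(1+\frac Q{\N\mathfrak l_2}\Bigr)\la\frac{Q\,\N\gcd(\ell,\mathfrak h)}{\N\mathfrak e}.
\]
For each $\mathfrak h$ there are $\la Q^4/(D\,\N\mathfrak h^2)$ pairs $(r,r')\ne(0,0)$. The ideals $\mathfrak e$ and $\mathfrak h$ have norm $D^{O(1)}$, so the total number of tuples is
\[
\la\frac{Q^5}D\sum_{\mathfrak e}\frac1{\N\mathfrak e}\sum_{\mathfrak h}\frac{\N\gcd(\ell,\mathfrak h)}{\N\mathfrak h}\la\frac{Q^5}D\le Q^3.\qedhere
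\]
\end{proof}

\subsection{Averaging over the family}

\begin{proof}[Proof of Theorem \ref{tech}]
We call a quantity \emph{small} if it is $O(n^{1-2\sigma}Y^{-c})$ for some fixed $c>0$. Anything which is $\la n^{1-2\sigma}/\ell$ is small. In Step 0 we reduce to a sum over prime elements of $F$. In Steps 1 and 2 we average this sum over the data, and in Step 3 we show that the main term is negative.

\medskip\noindent\textbf{Step 0: removing the small norms.}
Fix a datum. Let $S$ consist of the primes dividing $2p_0\ell\,\N d$, together with the primes dividing $\N u$ for some admissible $u\in\oo$ with $\N u\le Q$. By Lemma \ref{local}(1), the admissible $u\in\oo$ lie in at most $\ell L^{O(1)}$ classes modulo $\ell$. So $|S|\la\ell$. Lemma \ref{explicit}, class field theory and \eqref{eq:degree} give
\[
\frac1h\log|\zeta_K^S(\sigma)|=\sum_{\xi}\Lambda_k(\mathfrak a_\xi)W(\N\mathfrak a_\xi)+\text{small},
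\]
where $\xi$ runs over the admissible elements modulo $\oo^\times$ with $\mathfrak a_\xi$ prime to $S$.

The terms with $v=0$ have $\N u>Q$. They contribute $\la\ell Q^{-2\sigma}$, which is small by \eqref{eq:sizes}.

For $v\ne0$, tile $\R^g$ by boxes with sides $\sqrt{d_i}\,|v_i|$. These have volume at least $Q$, so
\begin{equation}\label{eq:tile}
\sum_{u\equiv u_0\ (\ell)}\N(u^2+dv^2)^{-\sigma}\ll Q^{-1}(\N d\,\N v^2)^{1/2-\sigma}.
\end{equation}
By Lemma \ref{local}(1) and partial summation,
\begin{equation}\label{eq:smallv}
\frac{D^{1/2-\sigma}}Q\sum_{(v),\,\N v\le Q/Y}\alpha_\delta(v)\N v^{1-2\sigma}\le L^{O(1)}n^{1-2\sigma}Y^{-(2-2\sigma-1/g)}.
\end{equation}
Since $M=Y^{o(1)}$, the terms with $0<\N v\le Q/Y$ have a small total.

The remaining terms have $\N v\le QY$ and $\N\mathfrak a_\xi=n^{2+o(1)}$, and there are $\la\ell n$ of them. So we may replace $W$ by $W_1$ with a small error. Let $\vartheta(\pi)=\log\N\pi$ if $\pi$ generates a prime ideal of $F$, and $\vartheta(\pi)=0$ otherwise. Define
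\[
P(\mathbf d)=\sum_{\substack{\xi\text{ admissible},\ \xi\bmod\mathcal E\\ \N v>Q/Y}}\vartheta(\nu/e)\,W_1(\N(\nu/e)).
\]
Let $P^*(\mathbf d)$ be the number of $\xi$ in the same range for which $(\nu/e)$ is a proper prime power of norm at most $2T$. The primes occurring in $P(\mathbf d)$ are too large to divide $2d\ell$, and those above $S$ contribute $\la\ell n^{-2\sigma}$. Therefore
\begin{equation}\label{eq:step0}
\frac1h\log|\zeta_K^S(\sigma)|=\frac{P(\mathbf d)}{[\oo^\times:\mathcal E]}+O\bigl(n^{-2\sigma}P^*(\mathbf d)D^{o(1)}\bigr)+\text{small}.
\end{equation}

The group $\mathcal E$ acts on the data by $(d,\delta,t)\mapsto(\epsilon^2d,\epsilon\delta,\epsilon t)$, and this action preserves $P$ and $P^*$. Sums over $\mathbf d$ will run over the orbits. There are at most $DL^{o(1)}$ orbits.

We claim that $\sum_{\mathbf d}P^*(\mathbf d)\la n^2$. Indeed, there are $\la n$ balanced choices of $\nu$, then $\la n$ choices of $u$, and then $\la1$ choices of $(v,\mathbf d)$ up to units. By \eqref{eq:sizes}, the total $n^{2-2\sigma}$ is $D$ times a small quantity. It remains to estimate
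\[
\Sigma=\sum_{\mathbf d}\kappa(t)\,\Phi(\N d/D)\,P(\mathbf d).
\]

\medskip\noindent\textbf{Step 1: applying the variance estimate.}
Let $\Omega_e(u,v,d)$ be the sum of $\kappa(t)$ over the pairs $(\delta,t)$ satisfying \eqref{eq:datum}, \eqref{eq:A1} and \eqref{eq:A2}. Put $\Omega_e(u,v,d)=0$ if $d\notin\oo$. This function is $\la1$. On $\oo^3$ it has period $q$.

The sum $\Sigma$ runs over the orbits of $\mathcal E\times\mathcal E$ on pairs $(\mathbf d,\xi)$. This group acts on $(\nu,v)$ freely, through $(\epsilon_1^2\nu,\epsilon_2v)$. Hence
\[
\Sigma=\sum_e\sum_{\nu\bmod\mathcal E^2}\vartheta(\nu/e)W_1(\N(\nu/e))\sum_{v\in\mathcal V}\sum_u\Omega_e\Bigl(u,v,\frac{\nu-u^2}{v^2}\Bigr)G_v(u,\nu).
\]
We choose balanced representatives $\nu$, so that all those which contribute lie in $\mathcal R$. Let $\rho_{e,v}(\nu)$ be the mean of $\Omega_e(u,v,(\nu-u^2)/v^2)$ over $u$ modulo $qv^2$. Let $\Sigma'$ be obtained from $\Sigma$ by replacing the sum over $u$ with $\rho_{e,v}(\nu)\Delta_F^{-1/2}I_v(\N\nu)$.

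Fix $e$. For a class $\nu_0$ modulo $q$, let $\mu(v,\nu_0)$ be the number of $(u,d)$ modulo $q$ with $\Omega_e(u,v,d)\ne0$ and $u^2+dv^2\equiv\nu_0$. Only classes $\nu_0$ prime to $\ell$ occur. For $\nu\equiv\nu_0$, the replacement makes an error which is a sum of $\mu(v,\nu_0)$ terms of the form $E_v(\nu)$, with coefficients $\la1$. Each class modulo $\ell$ contains $\la1$ elements of $\mathcal V$, so Lemma \ref{local}(4) gives
\[
\sum_{v\in\mathcal V}\sum_{\nu_0}\mu(v,\nu_0)^2\la\ell^2Q^2.
\]
The pairs $(v,\nu_0)$ with $\mu>\ell^3$ therefore account for $\la Q^2/\ell$ terms. For each of these we use the trivial bound $\sum_{\nu}|E_v(\nu)|\la\sqrt D\cdot D/Q$. It holds because there are $\la\sqrt D$ values of $u$, each of which fixes $\nu$ modulo $qv^2$, and the same count applies to the subtracted mean. These terms give $\la Dn/\ell$ in all.

For each $\nu_0$, the other terms can be arranged in at most $\ell^3$ sums of the shape $\sum_vc_vE_v(\nu)$. By Lemma \ref{variance}, Cauchy--Schwarz and \eqref{eq:sizes}, they give
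\[
\la Q\cdot\ell^3\cdot(DQ)^{1/2}D^{3/4}=Dn\,\ell^3(Q/\sqrt D)^{1/2}\le Dn/\ell.
\]
The weight $\vartheta W_1$ is $\la n^{-2\sigma}$. So $(\Sigma-\Sigma')/D$ is small.

\medskip\noindent\textbf{Step 2: summing over the primes.}
Write $\nu=e\pi$. The primes $\pi$ which contribute are too large to divide $qv$. The function $\pi\mapsto\rho_{e,v}(e\pi)$ on $(\oo/qv^2)^\times$ is non-negative and invariant under $\mathcal E^2$. The substitution $u\mapsto zu$ shows that it is also invariant under $z^2$ whenever $z\equiv1\pmod q$. It is therefore a combination of $\la Q$ characters trivial on $\mathcal E^2$, with coefficients bounded by its mean $\bar\rho_{e,v}$.

To compute the mean, change variables from $(u,\nu)$ to $(u,d)$. At the primes dividing $q$, the condition that $\pi$ be a unit follows from $\Omega_e\ne0$. At any other prime $\pp\mid v$, it says that $u$ is a unit. This has density $1-1/\N\pp$, which cancels against the density of the units $\pi$. So $\bar\rho_{e,v}$ is $c_1e^g\N v^{-2}$ times the mean of $\Omega_e$ over $(u,d)$, where $c_1=\prod_{\pp\mid q}(1-1/\N\pp)^{-1}\asymp1$. Explicitly,
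\[
\bar\rho_{e,v}=\frac{c_1e^g|U|}{Q^2M^3}\cdot\frac{\alpha(v)\beta_e(v)}{\N v^2},\qquad\beta_1=\sum_t\kappa(t)\le2M,\qquad\beta_m(v)=\kappa^*(v).
\]

Let $\chi$ be one of our characters, and let $\pi$ run over the totally positive prime elements modulo $\mathcal E^2$. The sum of $\chi(\pi)\vartheta(\pi)$ over $\N\pi\le y$ vanishes unless $\chi$ is trivial on $\mathcal E$. If it is trivial on $\mathcal E$, the sum is a combination of sums of ray class characters. By ERH it equals
\[
c_F1_{\chi=1}\,y+O\bigl(y^{1/2}\log^2(yD)\bigr),\qquad c_F>0.
\]
We now use partial summation. Since $\bar\rho_{e,v}\la\ell/Q^3$ and $|I_v(y)|+y|I_v'(y)|\la n$, the total error is
\[
\la|\mathcal V|\cdot Q\cdot\ell Q^{-3}\cdot n^{2-2\sigma}\la\ell\sqrt D\,n^{1-2\sigma}.
\]
Thus, up to $D$ times a small quantity, $\Sigma$ is equal to
\[
\Sigma''=c_F\Delta_F^{-1/2}\sum_e\sum_{v\bmod\mathcal E}\bar\rho_{e,v}\int W_1(y)I_v(e^gy)\,dy.
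\]
Here we have extended the sum to all $v\ne0$. The integral vanishes for $\N v>QY$. The terms with $\N v\le Q/Y$ are controlled by \eqref{eq:smallv} and by the following consequence of \eqref{eq:Iv}, valid for $\re s>\frac12$:
\begin{equation}\label{eq:mellinI}
\int_0^\infty y^{-s}I_v(e^gy)\,dy=e^{g(s-1)}(D\,\N v^2)^{3/2-s}\,\tilde\Phi(\tfrac32-s)\,b(s)^g,
\end{equation}
where $b(s)=\int_{-1}^1(1-x^2)^{s-3/2}dx$.

\medskip\noindent\textbf{Step 3: the main term.}
By Mellin inversion and \eqref{eq:mellinI},
\[
\Sigma''=\int_\sigma^{\sigma_1}\frac1{2\pi i}\int_{\re z=2}\tilde w_s(z)T^z\mathcal M(s+z)\,dz\,ds,
\]
where, for a positive number $c_2\asymp1$,
\[
\mathcal M(s)=\frac{c_2|U|D^{3/2-s}}{Q^2M^3}\,\tilde\Phi(\tfrac32-s)\,b(s)^g\Bigl(\beta_1Z(2s-1,\alpha)+M^sZ(2s-1,\alpha\kappa^*)\Bigr).
\]
By \eqref{eq:FE}, the last bracket is
\[
\Delta_F^{-1/2}Q^{2-2s}\Bigl(\frac{\Gamma_\R(2-2s)}{\Gamma_\R(2s-1)}\Bigr)^g\Bigl(\beta_1\hat Z(2-2s,\alpha)+M^{2-s}\hat Z(2-2s,\alpha\kappa^*)\Bigr).
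\]
Let $s\in[\sigma,\sigma_1]$ be real. The gamma factor, $\tilde\Phi(\frac32-s)$ and $b(s)$ are then positive. By Lemma \ref{sign}, the first term in the bracket is at most $MQL^{O(1)}$, and the second is at most $-M^{2-\sigma_1}QL^{-O(1)}$. As $L=M^{o(1)}$, the second term dominates. Hence
\[
\mathcal M(s)\le-Dn^{1-2s}Y^{-o(1)}\qquad(\sigma\le s\le\sigma_1).
\]
On the line $\re s=\sigma_0$, the same lemma gives $\mathcal M(s)\ll Dn^{1-2\sigma_0}Y^{o(1)}(1+|s|)^{O(1)}$.

Move the inner integral to $\re(s+z)=\sigma_0$. The pole of $\mathcal M$ at $1$ is cancelled by the zero of $\tilde w_s$ at $1-s$. The pole at $z=0$ contributes $\mathcal M(s)$. Since $T=n^2Y$, the new line contributes $O(Dn^{1-2s}Y^{\sigma_0-s+o(1)})$, which is of smaller order. Integrating over $s$, and using $\log n=Y^{o(1)}$, we obtain
\[
\Sigma''\le-Dn^{1-2\sigma}Y^{-o(1)}.
\]

\medskip\noindent\textbf{Final step.}
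Multiply \eqref{eq:step0} by $\kappa(t)\Phi(\N d/D)$ and sum over the data. These weights are non-negative, and their total is at most $DY^{o(1)}$. By Steps 0 to 3, the resulting sum is at most $-Dn^{1-2\sigma}Y^{-o(1)}$. So some datum satisfies
\[
\log|\zeta_K^S(\sigma)|\le-hn^{1-2\sigma}Y^{-o(1)},
\]
and we conclude by \eqref{eq:degree}.
\end{proof}

\section{The right of the critical strip}\label{sec:right}

In this section we prove Theorem \ref{right}. No hypothesis is assumed, and the field $F$ now varies. The idea is to impose a congruence which, at each prime dividing the modulus, allows only half of the values of $v$.

\begin{proof}[Proof of Theorem \ref{right}]
Fix $\sigma>1$. Let $y$ be large in terms of $\sigma$, and put $\eta=1/\log^2y$.

\medskip\noindent\textbf{Step 0: the base field.}
Let $\mathcal P$ be the set of primes $p\in(y,2y]$ such that every prime power dividing $p^2-1$ is at most $\eta y$. Suppose that a prime $p\in(y,2y]$ is not in $\mathcal P$. Then either $p\pm1$ is divisible by a proper prime power exceeding $\eta y/2$, or $p\pm1=ap'$ with $p'$ prime and $a\le3/\eta$. By the upper bound sieve, there are $O(y\log\log y/\log^2y)$ such primes. Hence $\omega:=|\mathcal P|\sim y/\log y$, and the least common multiple of the numbers $p^2-1$, for $p\in\mathcal P$, is $\exp(o(\omega))$.

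We use the following consequence of the Golod--Shafarevich theorem \cite[Lemma 11]{Saw}. Let $\mathcal T$ be a finite set of odd primes, an odd number of which are $3$ modulo $4$. Suppose that
\[
|\mathcal T|+2|\mathcal P|+1\le(|\mathcal T|-1)^2/4.
\]
Then $\Q(\sqrt{\prod_{p\in\mathcal T}p})$ has totally real unramified extensions $F$ of arbitrarily large degree, in which all primes above $\mathcal P$ have residue degree at most $2$ over $\Q$. We take $\mathcal T$ to consist of $O(\sqrt\omega)$ primes below $y$, and put $g=[F:\Q]$.

We write $E$ for any quantity bounded by $\exp(o(g\omega))$ as $y\to+\infty$, uniformly in $g$. Put
\[
\ell=\prod_{p\in\mathcal P}p,\qquad Q=\ell^g,\qquad V=2^{g\omega/4},\qquad A=(\oo/\ell)^\times,
\]
and let $U\subseteq A$ be the image of $\oo^\times$. Each of $\Delta_F$, $|U|$, $Q^\eta$ and $\zeta(1+\eta)^g$ is at most $E$. There are at least $g\omega/2$ primes $\pp\mid\ell$. We will use Rankin's bound: a field of degree at most $2g$ has at most $x^{1+\eta}\zeta(1+\eta)^{2g}$ ideals of norm at most $x$.

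\medskip\noindent\textbf{Step 1: the choice of $\delta$.}
For $\delta\in A$, let $r_\delta(v)$ be the number of $(\epsilon,a)\in U\times A$ with $\epsilon(a^2-a)\equiv2v\delta\pmod\ell$. Choose $\delta$ uniformly at random. For every $v$, the mean of $r_\delta(v)$ is at most $|U|$.

Modulo each $\pp$, the polynomial $a^2-a$ takes exactly half of the non-zero values. If $0<\N v\le V$, then only $o(g\omega)$ of the primes $\pp\mid\ell$ divide $v$. So in this case $r_\delta(v)\ne0$ has probability at most $E\,2^{-g\omega/2}=E/V^2$. By Rankin's bound and Markov's inequality, we can fix $\delta$ such that
\begin{equation}\label{eq:delta}
r_\delta(v)=0\quad(0<\N v\le V),\qquad\sum_{(v)}r_\delta(v)\N v^{1-2\sigma}\le EV^{2-2\sigma}.
\end{equation}

\medskip\noindent\textbf{Step 2: the class field.}
The Euclidean minimum of $F$ is at most $2^{-g}\Delta_F$ \cite{BF}. So there is $f\equiv\delta\pmod\ell$ with $\N f\le Q\Delta_F$. Put
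\[
d=(\ell^3-1)f^2,\qquad D=\N d,\qquad X=DV^2.
\]
Then $d\equiv-\delta^2\pmod\ell$ and $Q^2\le D\le Q^6$. Moreover $V\ge X^c$ for some $c=c(y)>0$.

Let $k=F(\sqrt{-d})$ and $\mathcal O=\oo[\sqrt{-d}]$. We now call $\xi=u+v\sqrt{-d}$ admissible if
\[
(u+v\delta,u-v\delta)\equiv(\epsilon a^2,\epsilon a)\pmod\ell\quad\text{for some }(\epsilon,a)\in U\times A.
\]
This defines a subgroup of $\widehat{\mathcal O}^\times$ of index at most $Q$. Let $K/k$ be its class field, and put $h=[K:k]$. The integral ideals prime to $2d\ell$ with trivial Artin symbol are generated by admissible elements of $\mathcal O$.

Let $\mathfrak f\subseteq\oo$ be the conductor of $\mathcal O$, so that $\Delta_k\N\mathfrak f^2=4^g\Delta_F^2D$. The bounds of Minkowski and Rankin give
\[
|\Pic\mathcal O|\le E\,\Delta_k^{(1+\eta)/2}\,\N\mathfrak f^{1+\eta}\le E\sqrt D.
\]
Hence $h\le EQ\sqrt D$. The conductor of $K/k$ divides $2d\ell$, so the logarithm of the root discriminant of $K$ is $O(y)$.

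Consider the admissible $\xi$ with $v\ne0$. For each $v$, the coordinate $u$ lies in at most $r_\delta(v)$ classes modulo $\ell$. By \eqref{eq:delta}, such a $\xi$ has norm at least $D\,\N v^2>X$. The tiling argument for \eqref{eq:tile} applies, with an implied constant $O_\sigma(1)^g$. So the sum of $\N\xi^{-\sigma}$ over these $\xi$ modulo $\oo^\times$ is at most $ED^{1/2-\sigma}V^{2-2\sigma}/Q$.

The admissible $\xi$ with $v=0$ are the $u\in\oo$ whose class modulo $\ell$ lies in $U$. We claim that, for $x\ge Q$, they generate at most $Ex/Q$ ideals of norm at most $x$. By Minkowski's theorem, for each such $u$ there is $0\ne\beta\in\oo$ with $\N\beta\le\sqrt{\Delta_F}$ and $\beta u\in[-H,H]^g$, where $H^g=x\sqrt{\Delta_F}$. There are at most $E$ choices of the ideal $(\beta)$. For each of them, $\beta u$ lies in at most $|U|$ classes modulo $\ell$. Each class has at most $(1+2H/\ell)^g\le Ex/Q$ points in the cube, which proves the claim.

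Let $S$ consist of the primes dividing $2\ell D\Delta_F$, together with those dividing $\N u$ for some admissible $u\in\oo$ with $\N u\le\sqrt X$. Then $\sum_{p\in S}\log p\le E\sqrt X/Q$. Every prime of $K$ not above $S$ has norm greater than $X$, and
\[
\log\zeta_K^S(\sigma)\le\frac{hE}Q\bigl(D^{1/2-\sigma}V^{2-2\sigma}+X^{1/2-\sigma}\bigr)\le EX^{1-\sigma}.
\]

\medskip\noindent\textbf{Final step.}
We remove the primes of $S$ by the construction of \cite[\S5.1]{CPP}. Let $r$ be the least integer with $2^r\ge X^2$, so that $r\le E$. By the Chinese remainder theorem, there is a monic polynomial of degree $r$ which is irreducible modulo every $p\in S$ and has coefficients at most $\prod_{p\in S}p$. It defines a field $K_1$ in which every $p\in S$ is inert. The logarithm of the root discriminant of $K_1$ is at most $E\sqrt X/Q$.

Put $K'=KK_1$. Its root discriminant is at most the product of those of $K$ and $K_1$. Therefore
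\[
\log\Delta_{K'}\le EQ\sqrt D\cdot\sqrt X/Q=EX/V\le XV^{-1/2}.
\]
The primes of $K'$ above $p\in S$ have norm at least $p^r\ge X^2$. So $K'$ has no prime of norm at most $X$, and
\[
\log\zeta_{K'}(\sigma)\le r\log\zeta_K^S(\sigma)+O\bigl([K':\Q]\,2^{-r\sigma}\bigr)\le EX^{1-\sigma}.
\]
For $y$ large, this gives $\zeta_{K'}(\sigma)-1\le(XV^{-1/4})^{1-\sigma}$. Finally, $V\ge X^c$ implies that $(\log\Delta_{K'})^{1+c/4}\le XV^{-1/4}$. Keeping $y$ fixed and letting $g\to+\infty$, we obtain the theorem with $\varepsilon=c/4$.
\end{proof}

\end{document}
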